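# How φ-coordinated modules depend on φ: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Li and Pei developed the theory of $\phi_\epsilon$-coordinated modules for each integer $\epsilon$ and described these modules for the vertex algebras of Novikov algebras. Their results have since been extended to every associate $\phi$. We determine exactly when two associates give equivalent module categories, in each of four classes: all, graded, Möbius and quasi-conformal vertex algebras. In particular, for one six-dimensional Novikov algebra the categories of $\phi_\epsilon$-coordinated modules, $\epsilon\in\mathbb Z$, are pairwise inequivalent. For Möbius vertex algebras, the only general coincidence among the $\phi_\epsilon$ is $\epsilon\leftrightarrow2-\epsilon$.

## 1. Introduction

Let $K=\mathbb C((x))$ and $\mathcal O=\mathbb C[[x]]$. The nontrivial associates of the additive formal group are the series
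$$\phi_p(x,z)=e^{zp(x)d/dx}x,\qquad p\in K^\times$$
(see [Li1]). Write $\mathrm{Mod}_p(V)$ for the category of $\phi_p$-coordinated modules of a vertex algebra $V$. The case $p=1$ gives ordinary modules, and $p=x^\epsilon$ gives the associate $\phi_\epsilon$ of [BLP].

### Previously known results

Bai, Li and Pei [BLP] proved a Jacobi-type identity and a commutator formula for $p=x^\epsilon$. For Primc's vertex algebra $V_{\widetilde L(A)}(\ell,0)$ of a Novikov algebra $A$ [P], they identified $\phi_\epsilon$-coordinated modules with restricted level-$\ell$ modules of a Lie algebra $\widetilde L^\epsilon(A)$.

Chen, Liao, Tan and Wang [CLTW], building on [JKLT], extended these results to all $p$ and to the enveloping vertex algebras of all Lie conformal algebras. These theorems describe each category separately. The comparisons between different associates that I know of are the following.

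* Li [Li3, §2] proved that associates related by a change of the variable $x$ give isomorphic categories. He left open an explicit characterization of this relation.
* For a vertex operator algebra $V$, one has $\mathrm{Mod}_p(V)\cong\mathrm{Mod}_1(V)$ when $p=x$ ([Li2]; [CTY, Proposition 3.4]) and when $p=-x^2$ [Li3, §3].

### New results

Put $\omega_p=dx/p(x)$ and
$$n(p)=1-\operatorname{ord}p,\qquad r(p)=\operatorname{Res}\omega_p,\qquad 
\bar r(p)=\begin{cases}0&\text{if }r(p)=0,\\1&\text{if }r(p)\ne0.\end{cases}$$
Note that $r=0$ if $n>0$, and $r\neq0$ if $n=0$.

Write $V(A)=V_{\widetilde L(A)}(12,0)$. Every nonzero level reduces to this one by rescaling the bilinear form of $A$. Section 3 defines explicit Novikov algebras $A_1$ and $A_6$, of dimensions $1$ and $6$. Section 7 defines commutative vertex algebras $B_\gamma$.

**Theorem 1.** *Let $p,q\in K^\times$, and fix a row of the table.*

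| Class of vertex algebras | Invariants | Test algebras |
|---|---|---|
| all | $n,\ r$ | $V(A_1)$, $V(A_6)$, and $B_\gamma$ for $\gamma\in\mathbb C^\times$ |
| $\mathbb Z$-graded | $n,\ \bar r$ | $V(A_1)$, $V(A_6)$ |
| Möbius | $\lvert n\rvert,\ \bar r$ | $V(A)$ for $A$ commutative and finite-dimensional |
| quasi-conformal | none | none |

*The following are equivalent.*

1. *$p$ and $q$ have the same invariants.*
2. *For every $V$ in the class there is an isomorphism $\mathrm{Mod}_p(V)\cong\mathrm{Mod}_q(V)$ preserving underlying vector spaces and linear maps.*
3. *For every $V$ in the class, $\mathrm{Mod}_p(V)$ and $\mathrm{Mod}_q(V)$ are equivalent as abstract categories.*
4. *The two categories are equivalent for every test algebra $V$ in the row.*

In (3) and (4) the equivalence need not be $\mathbb C$-linear or preserve underlying spaces.

**Theorem 2.** *The abstract category $\mathrm{Mod}_p(V(A_6))$ determines $\operatorname{ord}p$.*

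For commutative $A$, the vertex algebra $V(A)$ is Möbius [BLP, §4]. For unital $A$, the identity of $A$ is a conformal vector. So the two theorems give the following sharpening of the Novikov theorem of [BLP].

**Corollary 3.** *Fix $\ell\neq0$. The categories of restricted level-$\ell$ modules of $\widetilde L^\epsilon(A)$ and $\widetilde L^{\epsilon'}(A)$ are equivalent*

* *for all Novikov algebras $A$ with invariant form if and only if $\epsilon'=\epsilon$;*
* *for all commutative such $A$ if and only if $\epsilon'\in\{\epsilon,2-\epsilon\}$;*
* *for all unital such $A$, whatever $\epsilon$ and $\epsilon'$ are.*

The first row of Theorem 1 also lists the module theories that the family $\phi_\epsilon$ misses. They are those of $p=x/r$ with $r\ne0,1$, and of $p=x^\epsilon/(1+rx^{\epsilon-1})$ with $\epsilon\ge2$ and $r\neq0$.

The implications (2)⇒(3)⇒(4) are immediate. The implication (1)⇒(2) combines the classical normal form of a formal one-form with Huang's change-of-variables formula. It follows the known principle that graded and Möbius vertex algebras live on curves with affine and projective structures; see [FBZ] and [CEGH, Remark 3.3].

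The main new part is (4)⇒(1). We recover the kernel dimensions of a family of differential operators from the abstract module category, and then read off the invariants of $p$.

## 2. Construction of the isomorphisms

### 2.1 Definitions

A vertex algebra is *$\mathbb Z$-graded* if $V=\bigoplus V_i$, with $\mathbf 1\in V_0$ and $u_kv\in V_{i+j-k-1}$ for $u\in V_i$, $v\in V_j$.

It is *Möbius*, respectively *quasi-conformal*, if in addition the grading is bounded below and there are operators $L(i)$ for $|i|\le1$, respectively $i\ge-1$, with the following properties. They kill $\mathbf 1$, the operator $L(-1)$ is the translation operator $\mathcal D$, the operator $L(0)$ gives the grading, and
$$[L(i),L(j)]=(i-j)L(i+j),\qquad [L(i),Y(v,z)]=\sum_{j=-1}^{i}\binom{i+1}{j+1}z^{i-j}Y(L(j)v,z).$$
Vertex operator algebras are quasi-conformal.

For a vector space $W$, let $\mathcal E(W)=\operatorname{Hom}(W,W((x)))$, which is a $K$-vector space. A pair $\alpha,\beta\in\mathcal E(W)$ is *compatible* if, for some $k$,
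$$G(x_1,x_2)=(x_1-x_2)^k\alpha(x_1)\beta(x_2)\in\operatorname{Hom}(W,W((x_1,x_2))).$$
In that case put $\alpha\circ_y\beta=y^{-k}G(x+y,x)\in\mathcal E(W)((y))$. This is independent of $k$, and
$$(f\alpha)\circ_y(g\beta)=f(x+y)g(x)\,(\alpha\circ_y\beta)\qquad(f,g\in K).\tag{1}$$

The substitution $y=\phi_p(x,z)-x$ has the inverse
$$z=\tau_p(x,y):=\int_0^y\frac{ds}{p(x+s)}\in yK[[y]],$$
because $\partial_z\phi_p=p(\phi_p)$. The definition of a $\phi_p$-coordinated module therefore reads as follows. It is a linear map $Y_W:V\to\mathcal E(W)$ such that $Y_W(\mathbf 1)=1_W$, all pairs in its image are compatible, and
$$Y_W(u)\circ_yY_W(v)=Y_W\big(Y(u,\tau_p(x,y))v\big).\tag{2}$$
Here $Y_W$ is extended $K$-linearly to $V\otimes K$.

### 2.2 Changing $x$

Suppose that $\sigma\in x\mathcal O^\times$ and $\sigma^*\omega_p=\omega_q$. Li's theorem [Li3, §2] says that $Y_W(v,x)\mapsto Y_W(v,\sigma(x))$ is an isomorphism $\mathrm{Mod}_p(V)\to\mathrm{Mod}_q(V)$ for every $V$.

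**Lemma 4** (classical). *Every $\omega_p$ is the pullback by such a $\sigma$ of the normal form*
$$(x^{n-1}+rx^{-1})\,dx\quad(n\neq0),\qquad\qquad r\,dx/x\quad(n=0),$$
*where $n=n(p)$ and $r=r(p)$.*

*Proof.* We look for $\sigma=xe^h$ with $h\in\mathcal O$. If $n=0$, write $\omega_p=r\,dx/x+dH$ with $H\in x\mathcal O$, and take $h=H/r$.

If $n\ne0$, write $\omega_p=d(x^nH/n)+r\,dx/x$ with $H\in\mathcal O^\times$. It suffices to solve
$$e^{nh}+nrx^{-n}h=H.$$
Here $rx^{-n}\in x\mathcal O$. Choose $h(0)$ with $e^{nh(0)}=H(0)$. The other coefficients of $h$ are then determined recursively, since $nH(0)\neq0$. ∎

Pullback preserves $n$ and $r$, so these two numbers characterize Li's relation.

### 2.3 Changing $z$

Write a series $\rho\in zK[[z]]$ with nonzero linear term as
$$\rho(z)=\gamma_0\exp\Big(\sum_{j\ge1}\gamma_jz^{j+1}\partial_z\Big)z .$$
Call $\rho$ *admissible* for $V$ in each of these cases:

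* $V$ is graded and $\rho=\gamma_0z$;
* $V$ is Möbius and $\rho=\gamma_0z/(1-\gamma_1z)$;
* $V$ is quasi-conformal.

For admissible $\rho$ put $U(\rho)=\gamma_0^{L(0)}\exp(\sum_{j\geq1}\gamma_jL(j))$, acting on $V\otimes K$. Then $U(\rho)\mathbf 1=\mathbf 1$, $U(\rho^{-1})=U(\rho)^{-1}$, and
$$U(\rho)Y(u,z)v=Y\big(U(\rho_z)u,\rho(z)\big)U(\rho)v,\qquad \rho_z(w)=\rho(z+w)-\rho(z).\tag{3}$$
This is Huang's formula [H]. See [FBZ, §6.3 and Lemma 6.5.6] for the quasi-conformal case and [FHL, §5.2] for the cases involving only $L(0)$ and $L(1)$. Each coefficient of $z$ in (3) is polynomial in $\gamma_0^{\pm1},\gamma_1,\dots$, so the formula over $\mathbb C$ implies the formula over $K$.

**Proposition 5.** *Define $\rho=\rho^x\in zK[[z]]$ by $\tau_p(x,y)=\rho^x(\tau_q(x,y))$. If $\rho$ is admissible for $V$, then $Y_W\mapsto Y_W\circ U(\rho)$ is an isomorphism $\mathrm{Mod}_p(V)\to\mathrm{Mod}_q(V)$.*

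*Proof.* Both $\tau_p$ and $\tau_q$ satisfy $\tau(x,y+w)=\tau(x,y)+\tau(x+y,w)$. With $z=\tau_q(x,y)$, this gives
$$\rho^{x+y}(\tau_q(x+y,w))=\tau_p(x,y+w)-\tau_p(x,y)=\rho^x\big(z+\tau_q(x+y,w)\big)-\rho^x(z).$$
Hence $\rho^{x+y}=(\rho^x)_z$.

Put $\widetilde Y_W=Y_W\circ U(\rho)$. Each $\widetilde Y_W(u)$ is a finite $K$-linear combination of fields of $W$, so all pairs are compatible. By (1), (2) and (3),
$$\begin{aligned}
\widetilde Y_W(u)\circ_y\widetilde Y_W(v)&=Y_W\big(Y(U(\rho^{x+y})u,\tau_p(x,y))\,U(\rho^x)v\big)\\
&=Y_W\big(Y(U(\rho_z)u,\rho(z))\,U(\rho)v\big)=\widetilde Y_W(Y(u,z)v).
\end{aligned}$$
This is (2) for $q$. Exchanging $p$ and $q$ gives the inverse functor. ∎

**Proof of (1)⇒(2) in Theorem 1.** The first row follows from §2.2, and the last row from Proposition 5.

For graded $V$ and $c\in\mathbb C^\times$, Proposition 5 applies to $q=cp$, with $\rho=cz$. This replaces $(n,r)$ by $(n,r/c)$. Together with §2.2 it proves the second row.

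For the third row it remains to treat $n(q)=-n(p)\neq0$. One of these two integers is positive, so both residues vanish. By §2.2 we may assume that $\omega_p=dt$ and $\omega_q=d(1/t)$, where $t=x^{n(p)}$. Then
$$\tau_p=t(x+y)-t(x),\qquad \tau_q=\frac1{t(x+y)}-\frac1{t(x)},\qquad \rho(z)=\frac{-t^2z}{1+tz}.$$
This $\rho$ is admissible for Möbius $V$. ∎

## 3. Recovering differential operators from the category

From now on $p$ is in the normal form of Lemma 4. Write $\omega=\omega_p$, $\partial=p\,d/dx$ and $f'=\partial f$. A *lattice* in $X\otimes K$ means a subspace $X\otimes x^j\mathcal O$. A function on a lattice is *polynomial* if it is a polynomial in finitely many Laurent coefficients.

### 3.1 The test algebras

Let $A$ be a Novikov algebra with a symmetric form satisfying $\langle uv,w\rangle=\langle u,vw\rangle=\langle vu,w\rangle$. The vertex algebra $V(A)$ is $\mathbb N$-graded and generated by $A$ in weight two. The only nonzero singular products of generators are
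$$u_0v=\mathcal D(vu),\qquad u_1v=uv+vu,\qquad u_3v=6\langle u,v\rangle\mathbf 1 .$$

We use the following form of the results of [CLTW, §§3, 4, 6], due to [BLP] for $p=x^\epsilon$. An object of $\mathrm{Mod}_p(V(A))$ is the same as a space $W$ with a linear map $A\to\mathcal E(W)$, $u\mapsto u(x)$, whose modes $u[f]=\operatorname{Res}f(x)u(x)\omega$, for $f\in K$, satisfy
$$\big[u[f],v[g]\big]=(uv)[f'g]-(vu)[fg']+\langle u,v\rangle\operatorname{Res}f'''g\,\omega .\tag{4}$$
Equivalently, $W$ is a module over the Lie algebra $(A\otimes K)\oplus\mathbb C1$ with bracket (4), on which $1$ acts as the identity and each vector is killed by a lattice.

Fix $\lambda=\sqrt2$. Let $\mathbf c=(c_1,\dots,c_N)\in(\mathbb C^\times)^N$ with $N\ge1$, and let $M\geq0$. Let $X$ have basis $e_1,\dots,e_N,e_1^\pm,\dots,e_M^\pm$. Define $A(\mathbf c;M)=X\oplus\mathbb C\zeta$ by
$$e_ie_i=2c_i\zeta,\qquad e_j^+e_j^-=(1-\lambda)\zeta,\qquad e_j^-e_j^+=\lambda\zeta,\qquad\langle e_i,e_i\rangle=1 .$$
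All other products and pairings of basis vectors are zero.

All triple products vanish and $\langle\zeta,\cdot\rangle=0$. So this is a Novikov algebra with a form of the required kind, and it is commutative when $M=0$. Set
$$A_6=A((1);2),\qquad A_1=\mathbb Ce\ \text{ with }\ ee=0,\ \langle e,e\rangle=1 .$$

Let $\mathcal C=\mathrm{Mod}_p(V(A(\mathbf c;M)))$. For $a\in K$, let $\mathcal C_a$ be the full subcategory on which $\zeta(x)$ acts as the scalar series $a$.

Pair $E=X\otimes K$ with $E^\vee=X^*\otimes K$ using $\operatorname{Res}fg\,\omega$. On $\mathcal C_a$, relation (4) becomes
$$[h,\tilde h]=(\Omega_ah)(\tilde h)\qquad(h,\tilde h\in E)$$
for a skew-symmetric operator $\Omega_a:E\to E^\vee$. Integration by parts shows that, up to a permutation of components, $\Omega_a$ is the direct sum of

* the operators $H_{c_ia}$ for $1\le i\le N$, where $H_Q=\partial^3+4Q\partial+2Q'$;
* $M$ copies each of $a\partial+\lambda a'$ and $a\partial+(1-\lambda)a'$.

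Any nonzero differential operator $H$ on $K$ satisfies
$$Hx^j=\iota(j)x^{j+j_0}+(\text{higher terms})$$
for a fixed integer $j_0$ and a nonzero *indicial polynomial* $\iota$. Consequently, the order of a nonzero element of $\ker H$ is a root of $\iota$, and the image of $H$ contains a lattice. Moreover $H$ is bijective if $\iota$ has no integer root.

Let $s=\operatorname{ord}a$. Up to nonzero constants, the indicial polynomials of the first-order blocks are $j+\lambda s$ and $j+(1-\lambda)s$. If $s<-2n$, that of $H_{c_ia}$ is $2j+s$. Therefore
$$\Omega_a\text{ is bijective whenever }\operatorname{ord}a\text{ is odd and less than }-2n.\tag{5}$$

### 3.2 Centres

The *centre* $Z(\mathcal C)$ is the ring of natural endomorphisms of the identity functor. The next proposition adapts the usual description, by invariant functions, of the centre of the enveloping algebra of a nilpotent Lie algebra (cf. [D]).

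**Proposition 6.**

(a) *Each element of $Z(\mathcal C)$ acts on $\mathcal C_a$ by a scalar, and this scalar is a polynomial function of $a$ on each lattice. Every Laurent coefficient of $a$ arises in this way.*

(b) *Every simple object lies in some $\mathcal C_a$, and every $\mathcal C_a$ contains a simple object.*

(c) *If $a\neq0$ or $M=0$, then $Z(\mathcal C_a)\cong\operatorname{Sym}(\ker\Omega_a)$.*

(d) *$Z(\mathrm{Mod}_p(V(A_1)))\cong\operatorname{Sym}(\ker\partial^3)$.*

*Proof.* (a) Write $A=A(\mathbf c;M)$. For a basis vector $\beta$ of $A$, put $\beta_j=\beta[x^j]$. Order these modes so that $j$ is nondecreasing from left to right.

For $J>|n|$, the lattice $A\otimes x^J\mathcal O$ is a subalgebra for (4). Let $I_J$ be the module induced from its trivial representation, with $1$ acting as the identity, and let $w_J$ be the generator. Bracketing with a fixed element lowers orders by a bounded amount, so $I_J\in\mathcal C$. By the PBW theorem, the ordered monomials in the $\beta_j$ with $j<J$, applied to $w_J$, form a basis of $I_J$.

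Let $\Phi\in Z(\mathcal C)$, and write $\Phi w_J=F_Jw_J$ with $F_J$ an ordered polynomial in these modes. By naturality, $\Phi w=F_Jw$ for every vector $w$, in any object, that is killed by $A\otimes x^J\mathcal O$. In particular, for $J'>J$, the polynomial $F_J$ is obtained from $F_{J'}$ by setting $\beta_j=0$ for $j\ge J$.

Regard the $\beta_j$ as linear functions on $A^*\otimes K=E^\vee\times K$. Those with $j<J$ are free coordinates on the lattice $\Lambda_J$ on which the others vanish. So the $F_J$ are the restrictions of a single function $F(\eta,a)$, which we call the *symbol* of $\Phi$. The symbol determines $\Phi$.

Fix $h\in E$ and $J$. For $J'$ large, both $w_J$ and $hw_J$ are killed by $A\otimes x^{J'}\mathcal O$. Since $\Phi$ commutes with $h$, we get $[h,F_{J'}]w_J=0$. Every commutator $[h,\beta_j]$ is central, so
$$[h,F_{J'}]=\sum_{\beta,j}\frac{\partial F_{J'}}{\partial\beta_j}\,[h,\beta_j],$$
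where the partial derivatives are again ordered polynomials.

Enlarge $J'$ so that $(\Omega_ah,0)\in\Lambda_{J'}$ for all $(\eta,a)\in\Lambda_J$. In the PBW basis, the equation $[h,F_{J'}]w_J=0$ then says that the derivative of $F$ in the direction $(\Omega_ah,0)$ vanishes at every $(\eta,a)\in\Lambda_J$. As $J$ is arbitrary,
$$F(\eta+\Omega_ah,a)=F(\eta,a).\tag{6}$$

Let $s<-2n$ be odd. By (5) and (6), $F(\eta,a)=F(0,a)$ whenever $\operatorname{ord}a=s$. Such $a$ are Zariski dense in $x^s\mathcal O$, and $s$ can be taken arbitrarily negative. So $F$ depends only on $a$, and $\Phi$ acts on $\mathcal C_a$ by the scalar $F(0,a)$. The modes of $\zeta$ lie in $Z(\mathcal C)$ and give the Laurent coefficients of $a$.

(b) A simple object is cyclic, so it has countable dimension. By Dixmier's form of Schur's lemma, the modes of $\zeta$ act on it by scalars.

Conversely, for $J$ large the form $\Omega_a$ vanishes on $X\otimes x^J\mathcal O$. Inducing from this lattice to the Heisenberg algebra $E\oplus\mathbb C1$ gives a nonzero cyclic object of $\mathcal C_a$, and this has a simple quotient.

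(c) Repeat the construction in (a) with the induced modules from (b). It embeds $Z(\mathcal C_a)$ linearly in the space of functions on $E^\vee$ that are polynomial on lattices and invariant under translation by $\operatorname{Im}\Omega_a$.

All blocks of $\Omega_a$ are nonzero. So $\ker\Omega_a$ is finite-dimensional and $\operatorname{Im}\Omega_a$ contains a lattice. A subspace containing a lattice equals its double annihilator under the residue pairing. By skew-symmetry, $\operatorname{Im}\Omega_a$ is therefore the annihilator of $\ker\Omega_a$. Hence the space of invariant functions is $\operatorname{Sym}(\ker\Omega_a)$.

Elements of $\ker\Omega_a$ commute with all modes, so there is a ring homomorphism $\operatorname{Sym}(\ker\Omega_a)\to Z(\mathcal C_a)$. Reordering modes creates only terms of lower degree. The composite of this homomorphism with the symbol map is thus the identity modulo lower degree, and so is bijective. Since the symbol map is injective, the homomorphism is an isomorphism.

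(d) The proof of (c) applies with $E=K$ and $\Omega=\partial^3$. ∎

Define
$$k(a)=\text{Krull dimension of }Z(\mathcal C_a).$$
By (c), $k(a)=\dim\ker\Omega_a$ if $a\ne0$ or $M=0$. Give $K$ the topology whose closed sets are the common zero sets of elements of $Z(\mathcal C)$. By (a), each lattice is closed and carries its Zariski topology.

**Corollary 7.** *The topological space $K$, together with the function $k$, is determined by the abstract category $\mathcal C$.*

*Proof.* An equivalence of additive categories is additive. It therefore preserves the centre, its action on objects, and simple objects.

By (a) and (b), the points $a\in K$ correspond bijectively to the ideals $\mathfrak m_a\subset Z(\mathcal C)$ that are annihilators of simple objects. The topology is induced from $\operatorname{Spec}Z(\mathcal C)$. Finally, $\mathcal C_a$ consists of the objects killed by $\mathfrak m_a$. ∎

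## 4. The kernel of $H_Q$

The equation $t'=1$ has a solution in $K$ exactly when $r=0$. Hence
$$\dim\ker\partial^3=3\ \text{ if }r=0,\qquad \dim\ker\partial^3=1\ \text{ if }r\neq0.\tag{7}$$

For general $Q$ we use the classical fact that the solutions of $H_Qf=0$ are spanned by the products of two solutions of $\psi''+Q\psi=0$. The substitution $\chi=p^{1/2}\psi$ turns the latter equation into
$$x^2\chi_{xx}+(T+B)\chi=0,\tag{8}$$
where
$$B=\frac{x^2Q}{p^2}=\sum_j B_jx^j,\qquad T=-\frac{x^2(p^{1/2})_{xx}}{p^{1/2}}=\frac{1-n^2}4+\sum_{j\ge1}T_jx^j.$$

Put $m=|n|$. Since $p$ is in normal form, $T$ is constant if $r=0$ or $n=0$, and is a power series in $x^m$ otherwise. In particular $T_j=0$ for $0<j<m$. Also $B\in\mathcal O$ if and only if $Q\in x^{-2n}\mathcal O$.

For an integer $\theta\ge1$ define
$$P_\theta(d_1,\dots,d_\theta)=\sum_{l\geq1}\ \sum_{\substack{i_1+\dots+i_l=\theta\\ i_1,\dots,i_l\ge1}}\frac{d_{i_1}\cdots d_{i_l}}{\prod_{j=1}^{l-1}s_j(\theta-s_j)},\qquad s_j=i_1+\dots+i_j.\tag{9}$$
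All coefficients in this sum are positive, and $P_\theta-d_\theta$ involves only $d_1,\dots,d_{\theta-1}$.

**Lemma 8.** *If $B\notin\mathcal O$, then $\dim\ker H_Q\le1$. If $B\in\mathcal O$, then $\dim\ker H_Q$ is $1$ or $3$. It equals $3$ if and only if there is an integer $\theta\ge1$ with*
$$\theta^2=n^2-4B_0\qquad\text{and}\qquad P_\theta(T_1+B_1,\dots,T_\theta+B_\theta)=0 .$$

*Proof.* If $B\notin\mathcal O$, the indicial polynomial of $H_Q$ is linear. All nonzero elements of the kernel then have the same order, so the dimension is at most $1$.

Let $B\in\mathcal O$, and apply the Frobenius method to (8). The exponents are $(1\pm\theta)/2$, where $\theta^2=n^2-4B_0$. If $\chi_+,\chi_-$ is a basis of formal solutions, then $p\cdot\ker H_Q$ is the intersection of $K$ with the span of $\chi_+^2,\ \chi_+\chi_-,\ \chi_-^2$.

If $\theta\notin\mathbb Z$, take $\chi_\pm\in x^{(1\pm\theta)/2}\mathcal O^\times$. The intersection is then $\mathbb C\chi_+\chi_-$.

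If $\theta\in\mathbb Z_{\ge0}$, take
$$\chi_+\in x^{(1+\theta)/2}\mathcal O^\times,\qquad \chi_-\in\kappa\chi_+\log x+x^{(1-\theta)/2}\mathcal O$$
with $\kappa\in\mathbb C$. The intersection is $\mathbb C\chi_+^2$ if $\kappa\ne0$, and is three-dimensional if $\kappa=0$.

For $\theta=0$ one always has $\kappa\neq0$. For $\theta\geq1$, one has $\kappa=0$ exactly when (8) has a solution $x^{(1-\theta)/2}\sum_{j\geq0}\chi_jx^j$ with $\chi_0=1$. Its coefficients must satisfy
$$j(\theta-j)\chi_j=\sum_{i=1}^j(T_i+B_i)\chi_{j-i}.$$
The only obstruction occurs at $j=\theta$, where the right side equals $P_\theta(T_1+B_1,\dots,T_\theta+B_\theta)$. ∎

## 5. Theorem 2 and the graded case

**Proof of Theorem 2.** Take $A=A_6$ and $a\ne0$. For irrational $\mu$, the indicial polynomial shows that $a\partial+\mu a'$ has zero kernel unless $\operatorname{ord}a=0$. In that case the kernel is spanned by $(a/a(0))^{-\mu}$. Thus
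$$k(a)=\dim\ker H_a+\begin{cases}4&\text{if }a\in\mathcal O^\times,\\0&\text{otherwise.}\end{cases}$$

Consider the sets
$$S_1=\{a:k(a)\ge4\},\qquad S_2=\{a:k(a)\in\{3,7\}\}.$$
Apart from the point $0$, we have $S_1=\mathcal O^\times$ and $S_2=\{a:\dim\ker H_a=3\}$. So $\overline{S_1}=\mathcal O$.

We claim that $\overline{S_2}=x^{-2n}\mathcal O$. Lemma 8 gives $S_2\subset x^{-2n}\mathcal O$. As coordinates on this lattice, use the coefficients $b_0,b_1,\dots$ of $b=x^2a/p^2$.

Suppose a polynomial in $b_0,\dots,b_J$ vanishes on $S_2$. Take an integer $\theta>\max(J,m)$, set $b_0=(n^2-\theta^2)/4$, and choose $b_1,\dots,b_{\theta-1}$ arbitrarily. The equation $P_\theta=0$ of Lemma 8 can then be solved for $b_\theta$, which gives a point of $S_2$. So the polynomial vanishes on infinitely many parallel hyperplanes, and is zero. This proves the claim.

By Corollary 7, the category determines the ordered pair of closed sets $(\mathcal O,\ x^{-2n}\mathcal O)$ in the space $K$. The direction of the inclusion between them gives the sign of $n$.

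The maximal length of a chain of irreducible closed sets from one to the other is $2|n|$. Indeed, the intermediate lattices give a chain of this length. Conversely, in the polynomial ring of the larger lattice, the ideal of the smaller one is generated by $2|n|$ of the variables, so it has height $2|n|$.

The category therefore determines $n=1-\operatorname{ord}p$. ∎

By Proposition 6(d) and (7), the centre of $\mathrm{Mod}_p(V(A_1))$ has Krull dimension $3-2\bar r(p)$. Together with Theorem 2, this proves **(4)⇒(1) for the graded row**.

## 6. The Möbius case

Assume condition (4) of Theorem 1 for the Möbius row. Since $A_1$ is commutative, $\bar r(p)=\bar r(q)$. It remains to recover $m=|n|$.

For $A=A(\mathbf c;0)$, put
$$\nu(a)=\#\{i:\dim\ker H_{c_ia}=3\},\qquad b=x^2a/p^2=\sum_jb_jx^j.$$
If $b\in\mathcal O$, Lemma 8 gives $k(a)=N+2\nu(a)$. Otherwise $k(a)\le N$ and $\nu(a)=0$. Hence, by Corollary 7, *the category determines the set of values of $\nu$ that are at least $2$.*

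### The obstruction polynomial

Suppose that $m\ge1$ and $b\in x\mathcal O$. By Lemma 8, $\nu(a)$ is the number of indices $i$ for which $c_i$ is a root of
$$R_b(c)=P_m(cb_1,\dots,cb_{m-1},T_m+cb_m)=T_m+\sum_{l=1}^m\pi_l(b)\,c^l .$$
Applying Lemma 8 to $Q=0$ and comparing with (7), we see that $T_m=0$ if and only if $r=0$.

In a composition of $m$ into $l$ parts, each part is at most $m-l+1$. Equality forces the other parts to equal $1$. So (9) gives
$$\pi_l(b)=\kappa_l\,b_1^{\,l-1}b_{m-l+1}+(\text{a polynomial in }b_1,\dots,b_{m-l}),\qquad\kappa_l>0.$$
In particular $\pi_m=\kappa_mb_1^m$. Choosing $b_1\neq0$, and then $b_2,\dots,b_m$ in turn, proves the following.

$(*)$ *Every polynomial of degree exactly $m$ with constant term $T_m$ equals $R_b$ for some $b\in x\mathcal O$.*

### Recovering $m$ up to two ambiguities

Choose $N>\max(|n(p)|,|n(q)|,1)$, and real numbers $c_1,\dots,c_N$ with pairwise irrational ratios.

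Suppose $\nu(a)\ge2$. Then $b\in\mathcal O$, and $4c_ib_0$ is an integer for two indices $i$. This forces $b_0=0$, so $\theta=m$ in Lemma 8. In particular, $\nu\le1$ everywhere if $m=0$. For $m\geq1$ there are two cases.

* If $r\neq0$, then $R_b\neq0$, so it has at most $m$ roots. By $(*)$, the value $\nu=m$ is attained, with $R_b=T_m\prod_{i\le m}(1-c/c_i)$.
* If $r=0$, then either $R_b=0$ and $\nu=N$, or $R_b$ has at most $m-1$ nonzero roots. By $(*)$, the value $\nu=m-1$ is attained, with $R_b=c\prod_{i<m}(c-c_i)$.

In all cases the category determines the number
$$\max\big(\{1\}\cup\{\nu(a):\nu(a)<N\}\big)=\max(1,\ m-1+\bar r).$$
This determines $m$, except that it does not separate $m=0$ from $m=1$ when $r\ne0$, or $m=2$ from $m=1$ when $r=0$.

### The remaining cases

Take $\mathbf c=(1,9,\sqrt2)$ and write $\theta_i^2=m^2-4c_ib_0$.

If $m=0$, or if $m=2$ and $r=0$, then $T$ is constant. For constant $b$, all the obstructions $P_\theta$ then vanish.

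* For $m=0$ take $b=-1/4$. This gives $(\theta_i^2)=(1,9,\sqrt2)$.
* For $m=2$ take $b=-5/4$. This gives $(\theta_i^2)=(9,49,4+5\sqrt2)$.

In both cases $\nu$ takes the value $2$.

Now let $m=1$, and suppose $\nu(a)\ge2$. If the index $3$ is counted, irrationality gives $b_0=0$. Otherwise $\theta_1$ and $\theta_2$ are positive integers with
$$(3\theta_1-\theta_2)(3\theta_1+\theta_2)=8.$$
The two factors have the same parity, so they are $2$ and $4$. Hence $\theta_1=1$, and again $b_0=0$.

The polynomial $R_b$ now has degree at most one and has two roots. So $R_b=0$ and $\nu(a)=3$. Thus $\nu$ never takes the value $2$ when $m=1$.

This removes both ambiguities and proves **(4)⇒(1) for the Möbius row**. ∎

## 7. Arbitrary vertex algebras

For $\gamma\in\mathbb C^\times$, let
$$B_\gamma=\mathbb C[u,u^{-1},(\gamma u-1)^{-1}],\qquad\mathcal D=\frac{u^2}{\gamma u-1}\frac d{du}.$$
This is a commutative vertex algebra with $Y(v,z)w=(e^{z\mathcal D}v)w$.

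**Lemma 9.** *The category $\mathrm{Mod}_p(B_\gamma)$ has a nonzero object if and only if there is $f\in K^\times$ with*
$$\omega_p=d(1/f)+\gamma\,df/f.\tag{10}$$

*Proof.* We have $v_jw=0$ for all $j\ge0$. By the commutator formula [CLTW, §3], all modes on a module therefore commute. A nonzero module has a simple subquotient. This has countable dimension, so it is one-dimensional by Schur's lemma.

By (2), a one-dimensional module is a unital linear map $\xi:B_\gamma\to K$ with
$$\big(e^{z\partial}\xi(v)\big)\,\xi(w)=\xi\big((e^{z\mathcal D}v)w\big).$$
In other words, it is a homomorphism of differential algebras $(B_\gamma,\mathcal D)\to(K,\partial)$. Such a homomorphism is given by an element $f=\xi(u)\neq0$ satisfying $(\gamma f-1)f'=f^2$, which is (10). ∎

Assume condition (4) for the first row. By §5, $n(p)=n(q)=:n$ and $\bar r(p)=\bar r(q)$. If both residues vanish we are done. So suppose that both are nonzero; then $n\leq0$.

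Suppose that $f$ satisfies (10) for $q$, and put $j=\operatorname{ord}f$. Taking residues gives $r(q)=\gamma j$, so $j\ne0$. Comparing pole orders gives $n=-j$ if $j>0$, and $n=0$ if $j<0$.

**Case $n<0$.** Take $\gamma=r(p)/|n|$. For $f=x^{|n|}$, the right side of (10) has invariants $(n,r(p))$. By §2.2 and Lemma 9, $\mathrm{Mod}_p(B_\gamma)$ has a nonzero object. Hence so does $\mathrm{Mod}_q(B_\gamma)$. The corresponding solution of (10) must have $j=|n|$, so $r(q)=\gamma|n|=r(p)$.

**Case $n=0$.** Take $\gamma=-r(p)$. For $f=1/x$, the right side of (10) has invariants $(0,r(p))$. As before, (10) then has a solution for $q$, now with $j<0$. So $r(q)/r(p)=-j$ is a positive integer. By symmetry $r(p)/r(q)$ is also a positive integer, and hence $r(p)=r(q)$.

This proves **(4)⇒(1) for the first row**. In the last row, condition (1) is empty. The proof of Theorem 1 is complete. ∎
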